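\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{art}[thm]{}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ccal}{{\mathscr C}}
\newcommand{\Ncal}{{\mathscr N}}
\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\val}{{\rm val}}
\newcommand{\trop}{{\rm trop}}
\newcommand{\ini}{{\rm in}}
\newcommand{\relint}{{\rm relint}}
\newcommand{\proof}{\noindent {\bf Proof: \/}}
\newcommand{\qed}{{\hfill $\square$}}
\title{Tropical bases of optimal size \\ for non-archimedean analytic subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $\K$ be a field, of any characteristic, which is algebraically closed and complete for a non-trivial non-archimedean absolute value. We write $\Gamma:=\log|\K^\times|$ for the value group, $\K^\circ$ for the valuation ring and $\tilde\K$ for the residue field. Let $T$ be the Berkovich analytic torus with coordinates $x_1,\dots,x_n$, and let $\val:T\to\R^n$ be the map with components $-\log|x_i|$.

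Gubler (\cite{Gu}, Theorem 1.1) proved that the tropical variety $\val(X)$ of an irreducible $d$-dimensional closed analytic subvariety $X$ of $T$ is a locally finite union of $d$-dimensional $\Gamma$-rational polytopes, and that it is connected and totally concave. Versions for more general analytic spaces are given in \cite{Du} and in \cite{GR}, \S 6. The word ``locally'' is essential: Mikami \cite{Mi} showed that $X$ is algebraic if $\val(X)$ is a finite union of polyhedra. We prove that $\val(X)$ has nevertheless a finite global description by equations, and we determine how many equations are needed.

An element of $\Ocal(T)$ is an everywhere convergent Laurent series $f=\sum c_mx^m$. Its {\it tropical hypersurface} $\trop(f)$ is the set of $u\in\R^n$ for which
$$|f|_u:=\max_{m\in\Z^n}|c_m|e^{-m\cdot u}$$
is attained at least twice. If $f$ vanishes on $X$, then $\val(X)\subset\trop(f)$. For $f\ne0$ and $\xi\in T(\K)$, the {\it initial form} $\ini_\xi(f)$ is the reduction of $c^{-1}f(\xi x)$, where $|c|=|f|_{\val(\xi)}$. The {\it initial degeneration} $\ini_\xi(X)\subset(\tilde\K^\times)^n$ consists of the reductions of the points $\xi^{-1}x$ with $x\in X(\K)$ and $\val(x)=\val(\xi)$.

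\begin{thm}\label{main}
Let $X\neq T$ be a closed analytic subvariety of $T$. Then there are non-zero $f_0,\dots,f_n\in\Ocal(T)$ with the following properties:
\begin{itemize}
\item[(a)] $X$ is the common zero set of $f_0,\dots,f_n$.
\item[(b)] $\val(X)=\trop(f_0)\cap\dots\cap\trop(f_n)$.
\item[(c)] For every $\xi\in T(\K)$, the common zero set of $\ini_\xi(f_0),\dots,\ini_\xi(f_n)$ is $\ini_\xi(X)$.
\end{itemize}
\end{thm}

For algebraic $X$, finite systems of equations as in (b) are known as tropical bases \cite{BJSST}. The projection method of Bieri and Groves \cite{BiGr}, revisited by Hept and Theobald \cite{HT}, gives (b) with at most $n+1$ Laurent polynomials. This method does not apply to a transcendental $X$, whose projections need not be analytic subvarieties. Over polyhedral affinoid domains, the finiteness question is discussed by Rabinoff (\cite{Ra}, \S 8) and by Vaccon and Verron \cite{VV}. On the whole torus, we know of no earlier result giving (b) or (c) with finitely many series.

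The number $n+1$ in (a) is Kronecker's classical bound. It was lowered to $n$ by Eisenbud and Evans \cite{EE} for affine space and by Forster and Ramspott \cite{FR} for complex Stein spaces. No such improvement holds for (b), over any $\K$ and in any codimension $\geq2$:

\begin{thm}\label{sharp}
For $1\le d\le n-2$, there is an irreducible $d$-dimensional closed analytic subvariety $X$ of $T$ such that
$$\val(X)\neq\trop(f_1)\cap\dots\cap\trop(f_n)$$
for all $f_1,\dots,f_n\in\Ocal(T)$ vanishing on $X$. For $d=0$ and $n\geq2$, there is a discrete $X$ with the same property.
\end{thm}

One equation can be saved in the following situation. It includes the periodic tropical varieties of subvarieties of totally degenerate abelian varieties over discretely valued fields, which are the subject of the applications in \cite{Gu}.

\begin{thm}\label{rankone}
Suppose that $\dim_\Q\Gamma=1$ and that $\val(X)$ is not contained in a half-space. Then the series in Theorem \ref{main} may be chosen such that $\val(X)=\trop(f_1)\cap\dots\cap\trop(f_n)$.
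\end{thm}

Neither hypothesis may be dropped, by Example \ref{ranktwo} and Theorem \ref{sharp}.

The proof of Theorem \ref{main} starts from Gubler's theorem. In \S 3, we find global equations which work over one polytope. They grow in an uncontrolled way elsewhere. In \S 4, we construct polytopal decompositions for which any such growth can be compensated by monomial factors. In \S 5, we add up the equations belonging to polytopes of equal dimension, in the manner of Schmitt and Vogel \cite{SV}. Theorem \ref{sharp} is proved in \S 6.

\vspace{3mm}
\centerline{\it Terminology}

Subvarieties are reduced. We use the maximum norm on $\R^n$, and $e_1,\dots,e_n$ is the standard basis. A polytope is {\it $\Gamma$-rational} if it is given by inequalities $m\cdot u+\gamma\geq0$ with $m\in\Z^n$, $\gamma\in\Gamma$. Such functions $m\cdot u+\gamma$ are called {\it integral affine}. A {\it decomposition} is a locally finite complex of $\Gamma$-rational polytopes with union $\R^n$; its members are the {\it cells}. Replacing the absolute value by a power, we assume throughout that $\Q\subset\Gamma$.

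\section{Laurent series and polytopal domains}

This section lists the facts from analytic geometry on which the proofs rest.

\begin{art}\label{chambers}\rm
For $0\ne f\in\Ocal(T)$, let $\nu_f(u):=\log|f|_u$. This function is convex and is locally a maximum of finitely many integral affine functions. Every integral affine function equals $\nu_\mu$ for a monomial $\mu=cx^m$. A {\it chamber} of $f$ is the set of $u$ at which a given term of $f$ is strictly larger than all others, provided that this set is non-empty. The chambers form a locally finite family of disjoint open convex sets with union $\R^n\setminus\trop(f)$. If $\val(x)$ lies in a chamber, then $|f(x)|=|f|_{\val(x)}$.
\end{art}

\begin{art}\label{reduction}\rm
For a strictly affinoid space $Y$, the reduction map $\pi:Y\to\tilde Y$ is surjective, it maps $Y(\K)$ onto $\tilde Y(\tilde\K)$, and inverse images of closed sets are open (\cite{Ber}, 2.4; \cite{BGR}, 7.1.5). A morphism of such spaces is finite if and only if its reduction is finite (\cite{BGR}, Theorem 6.3.5/1).
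\end{art}

\begin{art}\label{domains}\rm
We use the following results of \cite{Gu}, \S 4. For a $\Gamma$-rational polytope $\tau$, the set $U_\tau:=\val^{-1}(\tau)$ is an irreducible affinoid domain. The Laurent polynomials are dense in its algebra, and its supremum norm is $|f|_\tau:=\max_{u\in\tau}|f|_u$. The reduction $\tilde U_\tau$ has a closed torus orbit $Z_\tau$ of dimension $n-\dim\tau$ with $\pi^{-1}(Z_\tau)=\val^{-1}(\relint\,\tau)$. If $\tau$ ranges over a decomposition, then the $\tilde U_\tau$ glue, and the closure $\bigcup_{\sigma\supset\tau}Z_\sigma$ of $Z_\tau$ is a complete toric variety.

By \cite{Gu}, Theorem 5.6, the tropical variety of a closed analytic subvariety of pure dimension $d$ is a locally finite union of $d$-dimensional $\Gamma$-rational polytopes.
\end{art}

\begin{art}\label{Kiehl}\rm
Let $Y$ be an increasing union of affinoid domains $U_i$, forming an admissible covering, such that $\Ocal(U_{i+1})$ is dense in $\Ocal(U_i)$. By Kiehl's theorem (\cite{Ki}, Satz 2.4), a coherent sheaf on $Y$ has no higher cohomology, and its global sections are dense in its sections over $U_i$. This applies to $T$ with $U_1=U_\tau$, and to open annuli. In particular, finite jets of an analytic function on an open annulus may be prescribed at the points of a closed discrete set.
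\end{art}

\section{Equations over a polytope}

Let $X$ be a closed analytic subvariety of $T$ and let $I\subset\Ocal(T)$ be its ideal. For a $\Gamma$-rational polytope $\tau$, the set $\pi(X\cap U_\tau)$ is closed in $\tilde U_\tau$ by \ref{reduction}. We study its part $W_\tau:=\pi(X\cap U_\tau)\cap Z_\tau$, which is empty if and only if $\relint(\tau)\cap\val(X)=\emptyset$.

\begin{lem}\label{local}
There is a finite set $G_\tau\subset I$ with $|g|_\tau\le1$ for $g\in G_\tau$, whose common zero set in $U_\tau$ is $X\cap U_\tau$ and whose reductions have common zero set $W_\tau$ in $Z_\tau$. If $W_\tau=\emptyset$, then we may assume that some $g_\tau\in G_\tau$ reduces to $1$ on $Z_\tau$.
\end{lem}

\proof Let $J\subset\Ocal(U_\tau)$ be the ideal of $X\cap U_\tau$. Suppose that $h\in\Ocal(U_\tau)$ has $|h|_\tau\leq1$ and that $\tilde h$ vanishes on $\pi(X\cap U_\tau)$. Then $h$ has supremum norm $<1$ on $X\cap U_\tau$ and so is topologically nilpotent modulo $J$. Since $I$ is dense in $J$ by \ref{Kiehl}, there are $N\geq1$ and $g\in I$ with $|h^N-g|_\tau<1$. Hence $\tilde g=\tilde h^N$.

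We apply this to generators $\tilde h$ of the ideal of $\pi(X\cap U_\tau)$. If $W_\tau=\emptyset$, then one generator may be taken equal to $1$ on $Z_\tau$. Finally, $I$ generates $J$ because ideals of affinoid algebras are closed. We adjoin finitely many such generators, scaled to have norm $\leq1$. \qed

\begin{prop}\label{lifting}
Let $X$ be of pure dimension $d$ and let $\Ccal$ be a decomposition such that $\val(X)$ is a union of cells. If $\tau\in\Ccal$ and if $x\in U_\tau(\K)$ has $\pi(x)\in W_\tau$, then there is $x'\in X(\K)$ with $|x_i'/x_i-1|<1$ for all $i$.
\end{prop}

\proof Let $k:=\dim\tau$. We show first, by descending induction on $k$, that $\dim W_\tau\le d-k$ if $W_\tau\neq\emptyset$. The argument is familiar from tropical compactifications (compare \cite{Te}). We have $\tau\subset\val(X)$ and hence $k\le d$. A component of $W_\tau$ of dimension $e>0$ is affine, so its boundary in the complete variety $\overline{Z_\tau}$ has dimension $e-1$. This boundary lies in $\bigcup_{\sigma\supsetneq\tau}W_\sigma$, and therefore $e-1\le d-k-1$.

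For $k=0$, the proposition follows from \ref{reduction}. In general, after a monomial change of coordinates and a translation, we have $\tau\subset\R^k\times\{0\}$. We write the coordinates accordingly as $(y,z)$, and $x=(y_0,z_0)$. Then $Z_\tau$ is the torus with coordinates $\tilde z$, and $\pi(x)=\tilde z_0$. Choose $p\in(X\cap U_\tau)(\K)$ with $\pi(p)=\tilde z_0$. By the dimension bound, there are $d-k$ Laurent polynomials $q_i(z)$ over $\K^\circ$ such that $\tilde z_0$ is an isolated point of $W_\tau\cap\{\tilde q=0\}$. Subtracting constants, we achieve $q_i(p)=0$.

Let $\tau'\subset\relint(\tau)$ be a $k$-dimensional $\Gamma$-rational polytope containing $\val(x)$ and $\val(p)$. Let $Y$ be the part of $X\cap U_{\tau'}\cap\{q=0\}$ which is mapped to $\tilde z_0$ by $\pi:U_\tau\to\tilde U_\tau$. By \ref{reduction}, this part is open and closed. So $Y$ is a closed subvariety of $U_{\tau'}$, of dimension $\geq k$ at $p$. Let $U'$ be the polytopal domain of $\tau'$ in the torus with coordinates $y$. The reduction $\tilde Y$ is finite over $\tilde U_{\tau'}=\tilde U'\times{\mathbb G}_m^{n-k}$, and $\tilde z$ is constant on it. Hence $\tilde Y\to\tilde U'$ is finite, and so is $Y\to U'$. As $U'$ is irreducible of dimension $k$, the latter map is surjective. Any point $x'\in Y(\K)$ over $y_0$ is as required. \qed

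\section{Flexible decompositions}

The notion introduced here will allow us to combine the equations from Lemma \ref{local}. The facts from convex geometry are collected in the appendix.

\begin{art}\label{flexible}\rm
We call a decomposition $\Ccal$ {\it flexible} if the following holds. For every family $(\varphi_\tau)_{\tau\in\Ccal}$ of piecewise affine functions on $\R^n$ with $\varphi_\tau\le0$ on $\tau$, there are a continuous function $\psi$ on $\R^n$ and integral affine functions $a_\tau$ such that
\begin{equation}\label{flex}
a_\tau=\psi\ \text{ on $\tau$},\qquad a_\tau+\varphi_\tau\le\psi\ \text{ on $\R^n$}\qquad(\tau\in\Ccal).
\end{equation}
\end{art}

\begin{prop}\label{placing}
Let $v_1,v_2,\ldots\in\Q^n$ be a sequence with convex hull $\R^n$ such that no $v_k$ lies in the convex hull of its predecessors. Then its placing triangulation (see \ref{Aplacing}) is flexible.
\end{prop}

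\proof For numbers $\eta_k$ to be chosen, let $\psi$ be the function which is affine on the simplices and has $\psi(v_k)=\eta_k$. For an $n$-simplex $\rho$, let $\psi_\rho$ be the affine extension of $\psi|_\rho$. We define $a_\tau$ as the average of the $\psi_\rho$ with $\rho\supset\tau$. Each $\eta_k$ enters only finitely many $a_\tau$. So all $a_\tau$ are integral if each $\eta_k$ is a multiple of a suitable integer $D_k\geq1$.

For a vertex $v\notin\rho$, the number $e(\rho,v):=\psi(v)-\psi_\rho(v)$ is a linear form in the heights $\eta_k$ of $v$ and of the vertices of $\rho$. The height of $v$ and at least one other height really occur. Let $k(\rho,v)$ be the largest index which occurs. By local finiteness, every index equals $k(\rho,v)$ for only finitely many pairs. By \ref{Aplacing}, the form is positive at $\eta_k=c^k$ for all large $c$, so the coefficient of $\eta_{k(\rho,v)}$ is positive. Choosing $\eta_k\in D_k\Z$ successively large, we can therefore make all $e(\rho,v)$ exceed arbitrarily prescribed positive bounds.

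If $v\notin\tau$, then some $n$-simplex $\rho\supset\tau$ does not contain $v$. Hence $\psi-a_\tau$ vanishes on $\tau$, and its values at the other vertices may be made larger than any prescribed bounds, for all $\tau$ simultaneously. Let $h_\tau$ be affine on the simplices, $0$ at the vertices of $\tau$ and $1$ at the others. By \ref{Acompare}, we have $\varphi_\tau\le M(\tau,\sigma)h_\tau$ on each simplex $\sigma$, for some $M(\tau,\sigma)>0$. We obtain \eqref{flex} by requiring $(\psi-a_\tau)(v)\geq\max_{\sigma\ni v}M(\tau,\sigma)$ for $v\notin\tau$. \qed

\begin{art}\label{cutting}\rm
A {\it cutting function} for a decomposition $\Ccal$ is a continuous function on $\R^n$ with compact support which is, on each cell, a maximum of finitely many affine functions with slopes in $\Q^n$ and constant terms in $\Gamma$. Let $(\theta_i)$ be cutting functions with locally finite supports. They {\it induce} a refinement of $\Ccal$, formed by the faces of $\sum_i\theta_i|_\sigma$ for $\sigma\in\Ccal$ (see \ref{Afaces}).
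\end{art}

\begin{prop}\label{refine}
If $\Ccal$ is flexible, then so is the refinement $\Ccal'$ induced by $(\theta_i)$.
\end{prop}

\proof Let $(\varphi_\tau)_{\tau\in\Ccal'}$ be given. For $\tau\in\Ccal'$, let $\sigma(\tau)$ be the smallest cell of $\Ccal$ containing $\tau$. Let $b_{i,\tau}$ be the average of those affine pieces of $\theta_i|_{\sigma(\tau)}$ which equal $\theta_i$ on $\tau$. If $\theta_i|_{\sigma(\tau)}=0$, then we take $b_{i,\tau}=0$. By \ref{Afaces}, the functions $\theta_i-b_{i,\tau}$ are non-negative on $\sigma(\tau)$ and have common zero set $\tau$ there.

For positive integers $M_i$, put $\theta:=\sum M_i\theta_i$ and $b_\tau:=\sum M_ib_{i,\tau}$. Each $i$ is relevant for finitely many $\tau$ only, and conversely. By \ref{Acompare}, we may choose the $M_i$ so large and so divisible that every $b_\tau$ is integral and satisfies $\varphi_\tau\le\theta-b_\tau$ on $\sigma(\tau)$. For $\sigma\in\Ccal$, the piecewise affine function
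$$\Phi_\sigma:=\max_{\sigma(\tau)=\sigma}(b_\tau+\varphi_\tau-\theta)$$
is then $\le0$ on $\sigma$. Let $\psi$ and $(a_\sigma)$ solve \eqref{flex} for $\Ccal$ and $(\Phi_\sigma)$. Then $\psi+\theta$ and $(a_{\sigma(\tau)}+b_\tau)$ solve it for $\Ccal'$ and $(\varphi_\tau)$. \qed

\begin{thm}\label{existence}
Let $(P_i)$ be a locally finite family of $\Gamma$-rational polytopes with union $\Sigma$.
\begin{itemize}
\item[(a)] There is a flexible decomposition in which every $P_i$ is a union of cells.
\item[(b)] If $\Gamma=\Q$ and if $\Sigma$ lies in no half-space, then all its vertices may be taken in $\Sigma$.
\end{itemize}
\end{thm}

\proof Let $\Ccal_0$ be a triangulation as in Proposition \ref{placing}, and let $V_i$ be the set of vertices of the simplices meeting $P_i$. We describe $P_i$ by finitely many integral affine inequalities $\ell\geq0$. For each of them, let $\beta_\ell$ be affine on the simplices, with value $0$ on $V_i$ and with a rational value $\geq\ell(v)$ at every other vertex $v$. Then
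$$\theta_i:=\sum_\ell\max(\ell-\beta_\ell,0)$$
vanishes on all simplices without a vertex in $V_i$. So the $\theta_i$ are cutting functions with locally finite supports. If a simplex $\sigma$ meets $P_i$, then $\theta_i=\sum\max(\ell,0)$ on $\sigma$, and $P_i\cap\sigma$ is a face of this function. Now (a) follows from Proposition \ref{refine}.

In (b), the set $\Sigma\cap\Q^n$ has convex hull $\R^n$, so we may take the vertices of $\Ccal_0$ in $\Sigma$. Let $\theta$ be a cutting function for any decomposition with vertices in $\Sigma$. On each cell $\sigma$, let $\theta^\Sigma$ be the largest convex function which is $\le\theta$ on $\sigma\cap\Sigma$. Its graph is the lower boundary of the convex hull of the graph of $\theta|_{\sigma\cap\Sigma}$. This hull is a polytope with rational vertices, and hence $\theta^\Sigma$ has rational slopes; here we use $\Gamma=\Q$. The construction is compatible with passing to faces of $\sigma$, and it gives $0$ if $\theta|_\sigma=0$. So $\theta^\Sigma$ is a cutting function, and the vertices of its faces lie in $\Sigma$. We have $\theta^\Sigma\geq\theta$ with equality on $\Sigma$. Therefore every face of $\theta|_\sigma$ contained in $\Sigma$ is a face of $\theta^\Sigma|_\sigma$.

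Let $F_i$ be the union of the simplices meeting the support of $\theta_i$. Choose balls $B_1\subset B_2\subset\cdots$ exhausting $\R^n$ such that every $F_i$ meeting $B_k$ lies in $B_{k+1}$, and put $B_0:=\emptyset$. Let $\Theta_k$ be the sum of the $\theta_i$ for which $F_i$ meets $B_k$ but not $B_{k-1}$. If $|k-l|\geq2$, then no simplex meets the supports of both $\Theta_k$ and $\Theta_l$. Hence the refinement $\Ccal_1$ of $\Ccal_0$ induced by the $\Theta_k^\Sigma$ with even $k$ has its vertices in $\Sigma$. For odd $k$, we form $\Theta_k^\Sigma$ with respect to $\Ccal_1$. The induced refinement of $\Ccal_1$ again has its vertices in $\Sigma$, and every $P_i$ is a union of its cells. It is flexible by Proposition \ref{refine}. \qed

\section{Global equations}

We now combine the two previous sections.

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{main}: \/} Let $X_d$ be the union of the $d$-dimensional irreducible components of $X$. By \ref{domains} and Theorem \ref{existence}, there is a flexible decomposition $\Ccal$ in which every $\val(X_d)$ is a union of cells. For $\tau\in\Ccal$, choose $G_\tau\subset I\setminus\{0\}$ as in Lemma \ref{local}, and let $\delta_\tau(u)$ be the distance from $u$ to $\tau$. We apply flexibility to $\varphi_\tau:=\delta_\tau+\max_{g\in G_\tau}\nu_g$. This gives $\psi$ and monomials $\mu_\tau$ with $\nu_{\mu_\tau}=\psi$ on $\tau$ and
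\begin{equation}\label{decay}
|\mu_\tau g|_u\le e^{\psi(u)-\delta_\tau(u)}\qquad(u\in\R^n,\ g\in G_\tau).
\end{equation}
Since $\Ccal$ is locally finite, the series
$$f_j:=\sum_{\tau\in\Ccal}\sum_{g\in G_\tau}\lambda^j_{\tau,g}\,\mu_\tau g\qquad(j=0,\dots,n)$$
converge to elements of $I$ for all coefficients $\lambda^j_{\tau,g}\in\K^\circ$, and $|f_j|_u\le e^{\psi(u)}$. If $\tau\not\supset\sigma$, then $\delta_\tau>0$ on $\relint(\sigma)$. By \eqref{decay}, the reduction $F_{j,\sigma}$ of $f_j/\mu_\sigma$ on $Z_\sigma$ involves only the terms with $\tau\supset\sigma$.

{\it Step 1: Choice of the residues of the coefficients.}

For $\tau\not\subset\val(X)$, we have $W_\tau=\emptyset$. We put $\tilde\lambda^j_{\tau,g}:=1$ if $j=\dim\tau$ and $g=g_\tau$, and $\tilde\lambda^j_{\tau,g}:=0$ otherwise. The cells $\sigma\subset\val(X)$ are treated in order of decreasing dimension. We have
$$F_{j,\sigma}=r_j+\sum_{g\in G_\sigma}\tilde\lambda^j_{\sigma,g}\,\tilde g,$$
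where $r_j$ is already determined. At a point of $Z_\sigma\setminus W_\sigma$, the vanishing of $F_{0,\sigma},\dots,F_{n,\sigma}$ imposes $n+1$ independent affine conditions on the $\tilde\lambda^j_{\sigma,g}$. Since $\dim Z_\sigma\le n$, a general choice leaves no common zero outside $W_\sigma$.

{\it Step 2: Choice of the lifts such that (a) holds.}

We lift the coefficients for $j=0,1,\dots,n$ in turn. Suppose that $f_0,\dots,f_{j-1}$ have been chosen. For every $\tau$ and every irreducible component of their common zero set in $U_\tau$ which is not contained in $X$, we pick a $\K$-point $p\notin X$ on it. The possible lifts $(\lambda^j_{\tau,g})_{\tau,g}$ form a complete metric space for the supremum distance. On it, $f_j(p)$ is a continuous function which is affine and non-constant in some coordinate. By Baire's theorem, we can achieve $f_j(p)\neq0$ at all of the countably many points $p$, and also $f_j\neq0$. So the dimension of the common zero set outside $X$ drops at every step, and after $n+1$ steps this set is empty.

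{\it Step 3: Proof of (b) and (c).}

Let $u\notin\val(X)$. Then $u\in\relint(\sigma)$ for a cell $\sigma\not\subset\val(X)$, of dimension $j$ say. The cells $\tau\supsetneq\sigma$ have dimension $>j$ and are not contained in $\val(X)$. Hence $F_{j,\sigma}=1$, which means $|f_j-\mu_\sigma|_u<|\mu_\sigma|_u$. So $u$ lies in a chamber of $f_j$. This proves (b).

In (c), it is clear that the initial forms vanish on $\ini_\xi(X)$. Conversely, let $x\in T(\K)$ with $u:=\val(x)=\val(\xi)$, and suppose that all $\ini_\xi(f_j)$ vanish at the reduction of $\xi^{-1}x$. Let $\sigma$ be the cell with $u\in\relint(\sigma)$. Then $|f_j(x)|<|f_j|_u\le|\mu_\sigma(x)|$, so all $F_{j,\sigma}$ vanish at $\pi(x)$. By the above, $\sigma\subset\val(X)$, and Step 1 gives $\pi(x)\in W_\sigma$. Proposition \ref{lifting}, applied to a suitable $X_d$, shows that the reduction of $\xi^{-1}x$ lies in $\ini_\xi(X)$. \qed

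\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{rankone}: \/} We have $\Gamma=\Q$. By Theorem \ref{existence}(b), we may assume in the preceding proof that all vertices of $\Ccal$ lie in $\val(X)$. Then the case $j=0$ does not occur in the proof of (b). \qed

\begin{ex}\label{ranktwo}\rm
Let $n=2$ and suppose that $\Gamma$ contains a two-dimensional $\Q$-subspace $\Gamma_0$. Choose a $\Q$-linear endomorphism $J$ of $\Gamma_0$ with $J^2=-1$. The $\Q$-vector space $\{(\gamma,J\gamma)\mid\gamma\in\Gamma_0\}$ is dense in $\R^2$. It therefore contains a closed discrete set $S$ whose distance from $u$ tends to $0$ as $u\to\infty$. Such an $S$ meets every unbounded open convex set. It is the tropical variety of a discrete subvariety and lies in no half-space.

Suppose that $S=\trop(f)\cap\trop(g)$. Then $\trop(g)$ meets a chamber $C$ of $f$, and $C$ is bounded. The closure of $C\cap\trop(g)$ is a finite graph which meets $\partial C$ only in $S$. Its edges have integral direction vectors $V_e$ which are balanced at the vertices in $C$. For $p\in\partial C$, let $V_p$ be the sum of these vectors for the edges arriving at $p$. An edge $e$ is a translate of a segment $[0,s_e]V_e$ with $s_e>0$, so summation over the edges gives
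$$\sum_p\det(p,V_p)=0,\qquad\sum_pp\cdot V_p=\sum_es_e\,V_e\cdot V_e>0.$$
The first relation is the tropical Menelaus theorem. Since $J(\det(p,V))=p\cdot V$ for $p\in S$ and $V\in\Z^2$, the two relations contradict each other.
\end{ex}

\section{Optimality}

In this section, $n\geq2$. We give a criterion which forces $n+1$ equations, and then we construct irreducible subvarieties which satisfy it. As in the example of Cornalba and Shiffman \cite{CS}, we use finite sets of rapidly growing size. Let $S:=\{u\in\R^n\mid|u_1|<1\}$. A vector $y$ with $y_1=0$ is called {\it horizontal}.

\begin{prop}\label{criterion}
Let $E\subset T(\K)$ have the following properties:
\begin{itemize}
\item[(i)] For every $k\in\Z^{n-1}$, there is $\xi_k\in T(\K)$ with $|\val(\xi_k)-(0,k)|\le1$ such that no non-zero polynomial of degree $\le|k|^2$ in each variable vanishes on $\ini_{\xi_k}(E)$.
\item[(ii)] For every $w\in\Z^n$ with $w_1\ne0$ and every $N$, there is $x\in T(\K)$ such that $xs^w:=(x_is^{w_i})_i\in E$ for at least $N$ values of $s\in\K^\times$.
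\end{itemize}
If $f_1,\dots,f_n\in\Ocal(T)$ vanish on $E$, then $\trop(f_1)\cap\dots\cap\trop(f_n)\not\subset S$.
\end{prop}

\proof Suppose that the intersection lies in $S$. We may assume that all $f_j$ are non-zero. Let $B_j$ be the convex cone of those $w\in\R^n$ for which $m\cdot w$ is bounded below as $m$ ranges over the exponents of $f_j$. Equivalently, $\nu_{f_j}$ grows at most linearly along one, or along every, ray with direction $w$. If a chamber of $f_j$ contains such a ray, then its exponent minimizes $m\cdot w$, and so $w\in B_j$.

{\it Step 1: $B_j$ contains no horizontal vector $y\neq0$.}

Otherwise, $|\nu_{f_j}(u)|=O(1+|u|)$ within distance $3$ of the ray $\R_+y$, the lower bound coming from convexity. There are infinitely many $k$ with $(0,k)$ within distance $1$ of this ray. Let $p:=\val(\xi_k)$. By (i), two exponents of $\ini_{\xi_k}(f_j)$ differ by more than $|k|^2$ in some coordinate $i$. Hence
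$$\nu_{f_j}(p+e_i)+\nu_{f_j}(p-e_i)-2\nu_{f_j}(p)>|k|^2,$$
which is impossible for large $|k|$.

{\it Step 2: Let $L_h:=\{u_1=h\}$. For every $u\in L_1$, there are chambers $C_j$ of $f_j$ such that $u\in C_1\cup\dots\cup C_n$ and such that $C_1\cap\dots\cap C_n$ meets $L_h$ for all $h\geq1$.}

The chambers of $f_1,\dots,f_n$ form a locally finite open covering of $\{u_1\geq1\}$; we fix a subordinate partition of unity. By Step 1, every chamber has bounded intersection with $D_h:=\{1\le u_1\le h\}$. So the nerve $\Ncal_h$ of the induced covering of $D_h$ is locally finite, and the partition of unity gives a proper map $\rho:D_h\to\Ncal_h$. The chambers of a single $f_j$ are disjoint. Hence $\dim\Ncal_h\le n-1$, and an $(n-1)$-simplex consists of one chamber of each $f_j$. The Borel--Moore class $z:=\rho_*[L_1]$ is therefore a well-defined locally finite simplicial $(n-1)$-cycle in $\Ncal_1$.

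Define $\kappa:\Ncal_1\to L_1$ by sending the barycentre of each simplex to a point of $L_1$ common to its chambers, and by extending affinely over the barycentric subdivision. By convexity, $\kappa$ maps a simplex into the union of its chambers, and $u$ and $\kappa\rho(u)$ lie in a common chamber for every $u\in L_1$. So $\kappa$ is proper, and the linear homotopy from $\kappa\rho$ to the identity is proper. We get $\kappa_*z=[L_1]$, and hence $\kappa$ maps the support of $z$ onto $L_1$.

On the other hand, $L_1$ and $L_h$ are homologous in $D_h$. Since $\Ncal_h$ has no $n$-simplices, $z=\rho_*[L_h]$ as cycles. Thus $\rho(L_h)$ meets the interior of every simplex occurring in $z$, and the chambers of such a simplex have a common point in $L_h$. This proves Step 2.

{\it Step 3: There is $w\in\Q^n$ with $w_1=1$ and $\pm w\in B_j$ for all $j$.}

Every intersection $C_1\cap\dots\cap C_n$ from Step 2 contains a ray in $\{u_1\geq1\}$. By Step 1, we may normalize its direction $w$ by $w_1=1$. We have $w\in\bigcap B_j$. The same argument in $\{u_1\le-1\}$ gives $w'\in\bigcap B_j$ with $w_1'=-1$. Since $w+w'$ is horizontal, Step 1 yields $w=-w'$. In particular, $w$ is the same for all these intersections. So every point of $L_1$ lies, for some $j$, in a chamber of $f_j$ whose exponent minimizes $m\cdot w$.

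If $w\notin\Q^n$, then $w^\perp\cap\Z^n$ has rank $\le n-2$ and is orthogonal to a horizontal $y\neq0$. For fixed $j$, all minimizing exponents $m$ have the same value $m\cdot y$. Hence at every point of a ray in $L_1$ with direction $y$, the derivative of some $\nu_{f_j}$ along the ray belongs to a fixed finite set. But by Step 1 and convexity, all these derivatives tend to $+\infty$. This proves $w\in\Q^n$.

{\it Step 4: Conclusion.}

We replace $w$ by a positive integral multiple in $\Z^n$. By Step 3, there is $D$ with $|m\cdot w|\le D$ for all exponents $m$ of all $f_j$. For every $x\in T(\K)$, the function $s\mapsto f_j(xs^w)$ is then a Laurent polynomial with exponents in $[-D,D]$. By (ii), there is $x$ for which all these polynomials have more than $2D$ zeros and so vanish identically. Hence $\val(x)+\Gamma w\subset\trop(f_j)$ for all $j$. This set is not contained in $S$, which is a contradiction. \qed

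\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{sharp}: \/} By Proposition \ref{criterion}, it is enough to find $X$ with $\val(X)\subset S$ which contains a set $E$ satisfying (i) and (ii). Let $A$ be the open annulus $\{e^{-1}<|t|<e\}$ and let
$$g:=\sum_{i=2}^n(x_i+x_i^{-1}).$$

{\it Step 1: The set $E$.}

For $k\in\Z^{n-1}$, choose $p_k\in(S\cap\Q^n)\setminus\trop(g)$ with $|p_k-(0,k)|\le1$. We arrange that their first coordinates are distinct and have exactly the accumulation points $\pm1$. Choose $\xi_k\in T(\K)$ over $p_k$, and index the pairs $(w,N)$ from (ii) by $k$. We build a finite set $E_k$ over $p_k$ on which $x_1$ is injective. We start with $N$ points $\xi_ks^w$ with $|s|=1$. Then we add points one at a time, each of which lowers the dimension of the space of polynomials as in (i) vanishing on $\ini_{\xi_k}(E_k)$, until this space is zero.

The set $E:=\bigcup E_k$ satisfies (i) and (ii). It is closed and discrete in $T$, which settles the case $d=0$. Moreover, $x_1$ maps $E$ injectively onto a closed discrete subset of $A$, and $|g|\to\infty$ along $E$.

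{\it Step 2: A proper curve.}

Let $r:=n-d$, so that $2\le r\le n-1$. Fix $t_0\in A(\K)\setminus x_1(E)$. By \ref{Kiehl}, there is a non-zero $P\in\Ocal(A)$ which vanishes on $x_1(E)$ and to order $\geq2$ at $t_0$. There are also $h_1,\dots,h_r\in\Ocal(A)$ such that, for $x\in E$ and $2\le j\le r$,
\begin{equation}\label{interpolation}
\begin{gathered}
h_1(x_1)=g(x),\qquad h_j(x_1)=x_j,\\
h_1\equiv2(n-1)+(t-t_0),\qquad h_j\equiv1\pmod{(t-t_0)^2},
\end{gathered}
\end{equation}
and such that $|h_1|\to\infty$ along the whole zero set of $P$. We claim that we may assume in addition
\begin{equation}\label{proper}
\max(|h_1(t)|,|h_2(t)|)\to\infty\quad\text{as $\val(t)\to\pm1$}.
\end{equation}

The convex function $\nu_{h_1}$ on $(-1,1)$ is unbounded above near both ends, so it tends to $\infty$ there. Thus \eqref{proper} can fail only over the discrete set of those $s_i$ at which $h_1$ has no dominant term. Omitting finitely many $s_i$, we choose positive numbers $R_i\to\infty$ such that $|h_1|>R_i$ at all zeros of $P$ over $s_i$. Then $|P|$ has a positive lower bound on the compact set $K_i:=\{\val(t)=s_i,\ |h_1|\le R_i\}$.

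Summing large multiples of functions $\max(0,\pm(s-s'))$ with $s'\in\Q$ and adding a constant, we get a convex function on $(-1,1)$ with integral affine pieces which is affine near each $s_i$ and as large there as we please. Let $Q\in\Ocal(A)$ be a sum of monomials corresponding to its pieces. Then $|Q|$ is constant over $s_i$, and we may arrange $|PQ|>R_i+|h_2|$ on $K_i$. Replacing $h_2$ by $h_2+PQ$ preserves \eqref{interpolation} and gives \eqref{proper}.

{\it Step 3: The subvariety $X$.}

Let
$$X:=\{x\in T\mid x_1\in A,\ \ g(x)=h_1(x_1),\ \ x_j=h_j(x_1)\text{ for $2\le j\le r$}\}.$$
Over a compact subset of $\R^n$, the functions $g$ and $x_2$ are bounded, so \eqref{proper} confines $x_1$ to a compact subset of $A$. Hence $X$ is a closed analytic subvariety of $T$. It contains $E$, and $\val(X)\subset S$.

It remains to see that $X$ is irreducible of dimension $d$. The coordinates $x_1,x_{r+1},\dots,x_{n-1}$ map $X$ to the smooth connected $d$-dimensional space
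$$W:=\{t\in A\mid h_2(t)\cdots h_r(t)\neq0\}\times({\mathbb G}_m^{d-1})^{\rm an}.$$
Over $W$, the equations of $X$ reduce to $x_n^2-\Phi x_n+1=0$ with $\Phi\in\Ocal(W)$. So $X$ has pure dimension $d$, and each of its irreducible components maps onto $W$. By \eqref{interpolation}, $\Phi(t_0,1,\dots,1)=2$. The fibre over this point consists of $q:=(t_0,1,\dots,1)\in T$ alone, and hence all components pass through $q$. At $q$, the equations $g-h_1$ and $x_j-h_j$ have the independent differentials $-dx_1,dx_2,\dots,dx_r$. Therefore $X$ is smooth at $q$ and has only one component. \qed

\appendix
\section{Convex geometry}

Three standard facts are used in \S 4.

\begin{art}\label{Acompare}\rm
A continuous function is {\it piecewise affine} if it is affine on the members of a locally finite covering by polytopes, which need not be rational. Let $\varphi$ and $h\geq0$ be piecewise affine on a polytope, with $\varphi\le0$ on $\{h=0\}$. Then $\varphi\le Mh$ for all large $M$. It suffices to check this at the vertices of a triangulation on whose simplices both functions are affine.
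\end{art}

\begin{art}\label{Afaces}\rm
Let $\theta$ be the maximum of finitely many affine functions, called its {\it pieces}, on a polytope $\sigma$. A {\it face} of $\theta$ is a non-empty set $\{u\in\sigma\mid\theta(u)=b(u)\}$, where $b$ is affine and $b\le\theta$ on $\sigma$. The faces form a polytopal subdivision of $\sigma$, compatibly with restriction to faces of $\sigma$. The faces of a sum are the non-empty intersections of faces of the summands. If $u\in\relint(\sigma)$ and if $b$ is the average of the pieces which equal $\theta$ at $u$, then $\{\theta=b\}$ is the smallest face containing $u$.
\end{art}

\begin{art}\label{Aplacing}\rm
Let $v_1,v_2,\dots$ be as in Proposition \ref{placing}. For $c$ large in terms of $k$, the lower faces of the convex hull of $(v_1,c),\dots,(v_k,c^k)$ project to a triangulation of the convex hull $\Delta_k$ of $v_1,\dots,v_k$ which does not depend on $c$. It arises from the triangulation of $\Delta_{k-1}$ by adding the cones with apex $v_k$ over the faces visible from $v_k$ (\cite{DRS}, \S 4.3.1). The union over all $k$ is the {\it placing triangulation} of $\R^n$. It is locally finite, since every compact set lies in the interior of some $\Delta_k$.
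\end{art}

\small
\begin{thebibliography}{BJSST}

\bibitem[Ber]{Ber} V.G. Berkovich: Spectral theory and analytic geometry over non-archimedean fields. Math. Surveys Monogr. 33, AMS (1990).

\bibitem[BiGr]{BiGr} R. Bieri, J.R.J. Groves: The geometry of the set of characters induced by valuations. J. Reine Angew. Math. 347, 168--195 (1984).

\bibitem[BJSST]{BJSST} T. Bogart, A.N. Jensen, D. Speyer, B. Sturmfels, R.R. Thomas: Computing tropical varieties. J. Symbolic Comput. 42, 54--73 (2007).

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert: Non-Archimedean analysis. Springer (1984).

\bibitem[CS]{CS} M. Cornalba, B. Shiffman: A counterexample to the ``transcendental Bezout problem''. Ann. of Math. 96, 402--406 (1972).

\bibitem[DRS]{DRS} J.A. De Loera, J. Rambau, F. Santos: Triangulations. Structures for algorithms and applications. Springer (2010).

\bibitem[Du]{Du} A. Ducros: Espaces de Berkovich, polytopes, squelettes et mod\`eles. Confluentes Math. 4, 1250007 (2012).

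\bibitem[EE]{EE} D. Eisenbud, E.G. Evans: Every algebraic set in $n$-space is the intersection of $n$ hypersurfaces. Invent. Math. 19, 107--112 (1973).

\bibitem[FR]{FR} O. Forster, K.J. Ramspott: \"Uber die Darstellung analytischer Mengen. Sitzungsber. Bayer. Akad. Wiss., Math.-Natur. Kl., 89--99 (1963).

\bibitem[Gu]{Gu} W. Gubler: Tropical varieties for non-archimedean analytic spaces. Invent. Math. 169, 321--376 (2007).

\bibitem[GR]{GR} W. Gubler, J. Rabinoff: On semipositive piecewise linear functions in non-archimedean analytic geometry. arXiv:2503.05513.

\bibitem[HT]{HT} K. Hept, T. Theobald: Tropical bases by regular projections. Proc. Amer. Math. Soc. 137, 2233--2241 (2009).

\bibitem[Ki]{Ki} R. Kiehl: Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie. Invent. Math. 2, 256--273 (1967).

\bibitem[Mi]{Mi} R. Mikami: A tropical characterization of algebraic subvarieties of toric varieties over non-archimedean fields. arXiv:1706.05513.

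\bibitem[Ra]{Ra} J. Rabinoff: Tropical analytic geometry, Newton polygons, and tropical intersections. Adv. Math. 229, 3192--3255 (2012).

\bibitem[SV]{SV} T. Schmitt, W. Vogel: Note on set-theoretic intersections of subvarieties of projective space. Math. Ann. 245, 247--253 (1979).

\bibitem[Te]{Te} J. Tevelev: Compactifications of subvarieties of tori. Amer. J. Math. 129, 1087--1104 (2007).

\bibitem[VV]{VV} T. Vaccon, T. Verron: Universal analytic Gr\"obner bases and tropical geometry. Proc. ISSAC 2023, ACM (2023).

\end{thebibliography}
\end{document}
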